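\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xr}{\mathfrak{X}_{\mathrm{reg\text{-}cris}}}
\newcommand{\Xb}{\mathfrak{X}_{\mathrm{b}}}
\newcommand{\Bc}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\Bd}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Bs}{\mathbf{B}_{\sigma}}
\newcommand{\Dc}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Dd}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
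\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Zariski density of crystalline representations]{A short proof of the Zariski density of two dimensional crystalline representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nakamura's theorems on the Zariski density of two dimensional crystalline representations of the Galois group of an arbitrary $p$-adic field. We construct the required crystalline points by applying the contraction principle to the equation satisfied by one crystalline period. The transversality statements that this needs all come from one long exact cohomology sequence. Trianguline representations, finite slope subspaces and crystalline deformation rings are not used.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

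\subsection{Background.}
Let $K$ be a finite extension of $\Qp$ and let $\bar\rho$ be a two dimensional mod $p$ representation of $G_K$. For $K=\Qp$, Colmez \cite{Co08} and Kisin \cite{Ki10} showed, under some assumptions on $\bar\rho$, that the crystalline points are Zariski dense in the deformation space of $\bar\rho$. Their method is a local form of the infinite fern of Gouv\^ea--Mazur \cite{GM98}. Nakamura \cite{Na10} extended the theorem to every $K$, and B\"ockle--Juschka \cite{BJ15} removed the assumptions on $\bar\rho$ for $p>2$. Higher dimensions were treated by Chenevier \cite{Ch13}, Nakamura \cite{Na14} and Iyengar \cite{Iy20}, and the general case was completed by B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP23b}.

These proofs rest on a rigid analytic family of trianguline representations and on a description of its local structure. In \cite{Ki10}, \cite{Na10} and \cite{Na14}, the family is the finite slope subspace of \cite{Ki03}. The other construction uses the cohomology of families of $(\varphi,\Gamma)$-modules and the openness of the \'etale locus (\cite{Ch13}, \cite{KPX14}, \cite{KL10}); it leads to the trianguline variety, on which \cite{Iy20} and the recent work \cite{CMQ26} are based. There is also a global proof, by Taylor--Wiles patching, when $p$ is odd and prime to the dimension (\cite{EP20}, \cite{BIP23a}).

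In this article we prove the main theorems of \cite{Na10} without any of these constructions. Besides standard deformation theory and analysis, we use only the $p$-adic Hodge theory of individual representations: the fundamental exact sequence, Tate's computation of the cohomology of $\Cp$, the dual exponential map and, once, the $p$-adic monodromy theorem, which \cite{Na10} uses at the same point. The theorems are known, and what we contribute is the proof.

\subsection{Overview.}
We first fix the class of points that we consider. Let $V$ be a two dimensional crystalline representation and let $D=\Dc(V)$. We call $V$ \emph{regular} if its two Hodge--Tate weights at $\sigma$ are distinct for every embedding $\sigma$ of $K$. The filtration on the $\sigma$-component $D_\sigma$ of $K\otimes_{K_0}D$ then contains exactly one line $F_\sigma$. The following is the rank two case of Definition 1.3 of \cite{Na10} (see also Remark \ref{rational}).

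\begin{defn}
A regular crystalline $V$ is \emph{benign} if
\begin{itemize}
\item[(1)] the eigenvalues $\alpha_1,\alpha_2$ of $\varphi^f$ on $D$ satisfy $\alpha_1/\alpha_2\neq 1,q,q^{-1}$,
\item[(2)] none of the lines $F_\sigma$ is stable under $\varphi^f$.
\end{itemize}
\end{defn}

In \S 2, we list the results that we quote. We then write a crystalline representation as the kernel of a surjection of Banach spaces. Perturbing this surjection shows that every regular crystalline representation is a $p$-adic limit of benign ones.

In \S 3, we start from a benign $V$. The same surjection gives an exact sequence
$$0\to \ad V\to M_1\oplus M_2\to N\to 0$$
of Banach representations, where $M_i$ contains the crystalline period $e_i$ of eigenvalue $\alpha_i$. Let $T_i$ be the space of first order deformations to which $e_i$ lifts. The cohomology sequence shows that $T_1$, $T_2$ and the twists span $\HH^1(G_K,\ad V)$. It also shows that the implicit function theorem applies to the equation ``$e_i$ deforms to a Galois invariant vector'', even if we prescribe the determinant on inertia. When we prescribe a crystalline determinant of large weight, the solutions are crystalline. Thus the tangent space at $V$ is spanned by limits of secants to crystalline points (Theorem \ref{key}).

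In \S 4, we deduce the two theorems below, which are Theorems 1.6 and 1.7 of \cite{Na10}. Let $\bar\rho:G_K\to\GL_2(\F)$ be continuous with $\End_{G_K}(\bar\rho)=\F$, and let $\X$ be the rigid analytic space over $E$ attached to its universal deformation ring $R_{\bar\rho}$. Let $\Xb\subseteq\Xr\subseteq\X$ be the sets of benign and of regular crystalline points, and let $\overline{\X}_{\mathrm b}$ be the Zariski closure of $\Xb$.

\begin{thm}\label{A}
If $\Xr$ is not empty, then $\Xb$ is not empty, and $\overline{\X}_{\mathrm b}$ is a union of irreducible components of $\X$ which contains $\Xr$.
\end{thm}

\begin{thm}\label{B}
Suppose that $\Xr$ is not empty and that one of the following holds.
\begin{itemize}
\item[(a)] $\zeta_p\notin K$, and $\bar\rho$ is absolutely reducible but not isomorphic over $\overline\F$ to a twist of $\left(\begin{smallmatrix}1&*\\0&\omega\end{smallmatrix}\right)$.
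\item[(b)] $\zeta_p\notin K$, and $\bar\rho$ is absolutely irreducible; if $[K(\zeta_p):K]=2$, then $\bar\rho|_{I_K}$ is not of the form $\chi_2^i\oplus\chi_2^{iq}$ with $\chi_2^{i(q-1)}=\omega|_{I_K}$ over $\overline\F$.
\item[(c)] $\zeta_p\in K$ and $p\neq2$.
\end{itemize}
Then $\overline{\X}_{\mathrm b}=\X$.
\end{thm}

Several of the ideas that we use are due to others. Deforming a representation together with a crystalline period is Kisin's idea \cite{Ki03}. The spaces $M_i$ are almost $\Cp$-representations \cite{Fo03}, and they also occur in \S 3 of \cite{Na10}. The comparison of tangent spaces at a smooth point of the Zariski closure is the usual last step of the infinite fern (\cite{Ch11}, \cite{Na10}). Our treatment of the overdetermined equation in \S 3.3 is a classical device of deformation theory, going back to Kuranishi and to Weil \cite{We64}. Further attributions are given in the text. To our knowledge, the use of the exact sequence above to obtain both the existence and the transversality of the two branches of the fern is new.

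\subsection*{Notation.}
We write $K_0$ for the maximal unramified subfield of $K$, and put $d=[K:\Qp]$, $f=[K_0:\Qp]$ and $q=p^f$. The coefficient field $E$ is a finite extension of $\Qp$ containing the Galois closure of $K$, with ring of integers $\OO$ and residue field $\F$. The letter $\sigma$ runs over the $d$ embeddings $K\hookrightarrow E$. Tensor products without a subscript are over $\Qp$, and $\Bs:=\Bd^+\otimes_{K,\sigma}E$. For a $K_0\otimes E$-module $D$, we write $D_K=K\otimes_{K_0}D=\bigoplus_\sigma D_\sigma$.

The cyclotomic character $\chi_p$ has Hodge--Tate weight $1$ and reduction $\omega$. We denote by $\chi_2$ a tame character of order $q^2-1$ of the inertia group $I_K$, and by $\chi_{\mathrm{LT}}:G_K\to\OO_K^\times$ a Lubin--Tate character. The character $\sigma\chi_{\mathrm{LT}}$ is crystalline, of weight $1$ at $\sigma$ and $0$ elsewhere. On a crystalline character of weights $-k_\sigma$, the eigenvalue of $\varphi^f$ has $p$-adic valuation $\frac fd\sum_\sigma k_\sigma$. We abbreviate the continuous cohomology $\HH^i(G_K,-)$ to $\HH^i(-)$.

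\section{Perturbations of crystalline representations.}

\subsection{Review of known results}
We use the following facts from $p$-adic Hodge theory.

\begin{itemize}
\item[(F1)] The sequence
$$0\to\Qp\to\Bc\xrightarrow{y\mapsto(y-\varphi y,\ y)}\Bc\oplus\Bd/\Bd^+\to0$$
is exact (Proposition 1.17 of \cite{BK90}). If $y\in\Bc$ and $\varphi^n(y)\in\Bd^+$ for all $n\geqq0$, then $\varphi^2(y)\in\Bc^+$ (Th\'eor\`eme 5.3.7 of \cite{Fo94}).

\item[(F2)] Let $W$ be de Rham, let $a<b\leqq\infty$, and put $Y=(t^a\Bd^+/t^b\Bd^+)\otimes W$, where $t^\infty=0$. Then $\HH^0(Y)=\Fil^a\Dd(W)/\Fil^b\Dd(W)$, multiplication by $\log\chi_p$ is an isomorphism $\HH^0(Y)\to\HH^1(Y)$, and $\HH^2(Y)=0$. This follows from Tate's computation of $\HH^i(\Cp(j))$ (\S 3 of \cite{Ta67}; see Chapter II, \S 1.2 of \cite{Ka93}). In particular there is a natural map
$$\nu:\HH^1(W)\to\HH^1(\Bd^+\otimes W)\cong\Fil^0\Dd(W).$$

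\item[(F3)] Up to sign, $\nu$ is the transpose of the Bloch--Kato exponential of $W^\vee(1)$ (Chapter II, Theorem 1.4.1 of \cite{Ka93}), whose kernel is a quotient of $\Dc(W^\vee(1))^{\varphi=1}$. Hence, if $\Dc(W^\vee(1))^{\varphi=1}=0$, then $\nu$ is surjective. In this case we also have $\HH^2(W)=0$ by Tate duality.

\item[(F4)] De Rham representations are potentially semi-stable (\cite{Be02}).
\end{itemize}

Put $S:=\HH^1(E)=\Hom(G_K,E)$. By local class field theory, $S$ has a basis formed by an unramified homomorphism and the $d$ homomorphisms $\log\sigma\chi_{\mathrm{LT}}$. The map $\nu:S\to K\otimes E$ is surjective by (F3). It kills the unramified line by Hilbert 90, so this line is its kernel.

Since $E$ is discretely valued, every closed subspace of an $E$-Banach space has a closed complement (Proposition 10.5 of \cite{Sc02}). By the open mapping theorem, a continuous surjection of $E$-Banach spaces therefore has a bounded linear section. In particular, a short exact sequence of Banach representations gives a long exact cohomology sequence. We need the implicit function theorem only in the following form.

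\begin{lemma}\label{ift}
Let $\Phi$ be a map between $E$-Banach spaces, defined near $0$ by a convergent power series without constant term. Assume that its linear part $\Lambda$ is surjective. Then for every vector $v$ there exist, for $n\gg0$, vectors $y_n=p^nv+O(|p|^{2n})$ with $\Phi(y_n)=p^n\Lambda(v)$.
\end{lemma}
\begin{proof}
Let $s$ be a bounded section of $\Lambda$, and put $r=\Phi-\Lambda$. Near $0$ we have $\|r(y)-r(y')\|\leqq C\max(\|y\|,\|y'\|)\|y-y'\|$ for a constant $C$. For $n\gg0$, the map $y\mapsto p^nv-s(r(y))$ is therefore a contraction of the ball $\|y\|\leqq\|p^nv\|$. Its fixed point has both properties.
\end{proof}

\subsection{The fundamental exact sequence in Banach spaces}
Let $W$ be a crystalline $E$-representation with Hodge--Tate weights $\geqq0$, and let $D=\Dc(W)$. The condition on the weights means that $\Bd^+\otimes W\subseteq\Bd^+\otimes_KD_K$. We put
$$P:=\Bc^+\otimes_{K_0}D,\qquad Q:=(\Bd^+\otimes_KD_K)/(\Bd^+\otimes W).$$
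Since $\Bc^+$ and the rings $\Bd^+/t^k$ are Banach spaces, $P$ and $Q$ are $E$-Banach spaces. The group $G_K$ acts on them continuously, by uniformly bounded operators. The next lemma is a well-known variant of (F1).

\begin{lemma}\label{fes}
The sequence
$$0\to W\to P\xrightarrow{y\mapsto(y-\varphi y,\ y)}P\oplus Q\to0$$
is exact. Consequently $0\to W\to P^{\varphi=1}\to Q\to0$ is exact.
\end{lemma}
\begin{proof}
We tensor the sequence of (F1) with $W$. It then suffices to show that an element $y\in\Bc\otimes_{K_0}D$ lies in $P$ if $y-\varphi y\in P$ and $y\in\Bd^+\otimes_KD_K$. For such $y$ we have $y-\varphi^ny\in P$, so $\varphi^ny\in\Bd^+\otimes_KD_K$ for all $n$. As $\varphi$ is bijective on $D$, the second part of (F1) applies to the coordinates of $y$ in a $K_0$-basis of $D$. Hence $\varphi^2y\in P$, and so $y\in P$.
\end{proof}

\subsection{Approximation by benign representations}
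Statements of the following kind are usually deduced from the crystalline deformation rings of \cite{Ki08}, as in Lemma 4.2 of \cite{Na14}. We obtain ours from Lemma \ref{fes}.

\begin{prop}\label{approx}
Every regular crystalline $\rho:G_K\to\GL_2(\OO)$ is a uniform limit of benign representations $G_K\to\GL_2(\OO)$ whose characteristic polynomials of $\varphi^f$ converge to that of $\rho$.
\end{prop}
\begin{proof}
After a twist, we may assume that the space $W$ of $\rho$ has weights $\geqq0$. Let $h_1$ be a $K_0\otimes E$-linear automorphism of $D$ and $h_2$ a $K\otimes E$-linear automorphism of $D_K$, both of determinant $1$. For $h=(h_1,h_2)$, consider the $G_K$-equivariant operator
$$\Psi_h:P\to P\oplus Q,\qquad y\mapsto(y-h_1\varphi y,\ h_2y).$$
It depends continuously on $h$ for the operator norm. Write $P=W\oplus P'$ with $P'$ closed. By Lemma \ref{fes}, $\Psi_h|_{P'}$ is invertible for $h=1$, hence for $h$ near $1$. Then $W_h:=\mathrm{Ker}(\Psi_h)$ is the graph of a linear map $W\to P'$ which tends to $0$ as $h\to1$. Let $w_1',w_2'\in W_h$ lie above the standard basis $w_1,w_2$ of $W$. The matrices of $G_K$ in this basis of $W_h$ converge uniformly to $\rho$. In particular, they lie in $\GL_2(\OO)$ for $h$ near $1$.

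We next compute $\Dc(W_h)$. The element $w'_1\wedge w'_2\in\Bc\otimes\det W$ is fixed by $\varphi$, because $\det h_1=1$. It equals $h_2w'_1\wedge h_2w'_2$, which lies in $\Bd^+\otimes\det W$. By (F1) it belongs to $\det W$, and it is non-zero for $h$ near $1$ because it tends to $w_1\wedge w_2$. Therefore
$$\Bc\otimes W_h=\Bc\otimes_{K_0}D,\qquad \Bd^+\otimes W_h=h_2^{-1}(\Bd^+\otimes W).$$
So $W_h$ is crystalline, and $\Dc(W_h)$ is $D$ with the Frobenius $h_1\varphi$ and the filtration $h_2^{-1}\Fil^\bullet$.

It remains to choose $h$. The module $D$ is a sum of $f$ planes, which $\varphi$ permutes cyclically. Take $h_1$ to be $\gamma\in\mathrm{SL}_2(E)$ on one of them and the identity on the others. On this plane $(h_1\varphi)^f=\gamma\varphi^f$. Its determinant is constant, and its trace is a non-constant polynomial function of $\gamma$. Condition (1) excludes finitely many values of the trace, so it holds for some $\gamma$ arbitrarily near $1$. Each $D_\sigma$ then has at most two lines stable under $(h_1\varphi)^f$, and we can choose $h_2$ arbitrarily near $1$ so that $h_2^{-1}F_\sigma$ is not one of them.
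\end{proof}

\section{Deformations of a crystalline period.}
In this section, we construct crystalline points near a benign point. They approach it from enough directions to span the tangent space.

\subsection{A criterion for being crystalline}
The following is a form of the familiar principle that small slope implies classicality (compare \cite{Ki03} and Lemma 4.2 of \cite{Na10}).

\begin{lemma}\label{crit}
Let $V'$ be a two dimensional $E$-representation. Let $\Delta$ be a $\varphi$-module, free of rank one over $K_0\otimes E$, on which $\varphi^f=\alpha\in E^\times$. Assume the following.
\begin{itemize}
\item[(i)] There is a $K_0\otimes E$-linear map $m:\Delta\to(\Bc^+\otimes V')^{G_K}$ which commutes with $\varphi$ and induces a non-zero map $\Delta_\sigma\to\Cp\otimes_{K,\sigma}V'$ for every $\sigma$.
\item[(ii)] $\det V'$ is crystalline, its Hodge--Tate weights are all negative, and its $\varphi^f$-eigenvalue $\beta$ is different from $q^{\pm1}\alpha^2$.
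\end{itemize}
Then $V'$ is regular crystalline, with $\varphi^f$-eigenvalues $\alpha$ and $\beta/\alpha$.
\end{lemma}
\begin{proof}
Fix $\sigma$, and let $-k<0$ be the weight of $\det V'$ at $\sigma$. By (i) there is an invariant vector $v\in\Bs\otimes_EV'$ which is non-zero modulo $t$. The ring $\Bs/t$ is a finite product of fields, which $G_K$ permutes transitively. So $v$ is non-zero in every factor, and it is part of a $\Bs$-basis. This gives an exact sequence
$$0\to t^k\Bs\xrightarrow{\ v\ }t^k\Bs\otimes_EV'\xrightarrow{v\wedge}t^k\Bs\otimes_E\det V'\to0.$$
By (F2), the last term has a non-zero invariant and $\HH^1(t^k\Bs)=0$. Hence there is $v'\in\Fil^k\Dd(V')_\sigma$ with $v\wedge v'\neq0$. Thus $V'$ is de Rham, and its weights at $\sigma$ are distinct because $v\notin\Fil^1$.

By (F4), $V'$ has a Weil--Deligne representation. It contains an unramified line with Frobenius eigenvalue $\alpha$, coming from $m(\Delta)$, and its determinant is unramified with eigenvalue $\beta$. So inertia acts unipotently through a finite group, that is, trivially. The monodromy operator vanishes, since the ratio of the eigenvalues $\alpha$ and $\beta/\alpha$ is not $q^{\pm1}$. Hence $V'$ is crystalline.
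\end{proof}

\subsection{First order deformations}
In this subsection, $V$ is a benign $E$-representation with $\alpha_1,\alpha_2\in E$ and with Hodge--Tate weights $\{0,-k_\sigma\}$, where $k_\sigma\geqq1$. We decompose $D=\Dc(V)$ into the eigenspaces $D_1\oplus D_2$ of $\varphi^f$. For every $\sigma$, the three lines $D_{1,\sigma}$, $D_{2,\sigma}$ and $F_\sigma=\Fil^1D_\sigma=\Fil^{k_\sigma}D_\sigma$ are distinct. Define Banach representations
$$M_i:=\Hom_{K_0\otimes E,\,\varphi}(D_i,\Bc^+\otimes V),\qquad
N:=\bigoplus_\sigma\Hom_E\bigl(F_\sigma,(\Bs/t^{k_\sigma})\otimes_EV\bigr).$$
We apply the second sequence of Lemma \ref{fes} to $W=V^\vee$ and tensor it with $V$ over $E$. The result is the exact sequence
\begin{equation}\label{main}
0\to\ad V\to M_1\oplus M_2\to N\to0.
\end{equation}
The first map is $A\mapsto(Ae_1,Ae_2)$, where $e_i\in M_i^{G_K}$ is the inclusion of $D_i$ and $\End_E(V)$ acts on $M_i$ through $V$. The second map extends a homomorphism on $D$ linearly to $D_K$, restricts it to each $F_\sigma$, and reduces it modulo $t^{k_\sigma}$.

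Put $H:=\HH^1(\ad V)$. It contains $S$ by means of the scalar matrices, and the trace gives a map $\tr:H\to S$. From \eqref{main} we get an exact sequence
\begin{equation}\label{les}
H\xrightarrow{(a_1,a_2)}\HH^1(M_1)\oplus\HH^1(M_2)\xrightarrow{b_1+b_2}\HH^1(N).
\end{equation}
We put $T_i:=\mathrm{Ker}(a_i)$.

\begin{prop}\label{tangent}
For $i=1,2$, the following hold.
\begin{itemize}
\item[(1)] $\HH^2(\ad V)=0$ and $\HH^2(M_i)=0$.
\item[(2)] The map $a_i$ is surjective.
\item[(3)] $H=T_1+T_2+S$.
\item[(4)] The map $\nu\circ\tr:T_i\to K\otimes E$ is surjective.
\end{itemize}
\end{prop}
\begin{proof}
Since $\alpha_1/\alpha_2\neq q^{\pm1}$, we may apply (F3) to $\ad V$. So $\HH^2(\ad V)=0$. We also have $\HH^2(N)=0$ by (F2), and (1) follows from \eqref{main}.

By (F2), $\HH^0(N)=\bigoplus_\sigma\Hom_E(F_\sigma,D_\sigma/F_\sigma)$. Let $\bar e_i$ be the image of $e_i$ in this space. Its $\sigma$-component is the projection $F_\sigma\to D_{i,\sigma}$ along the other eigenline, followed by $D_{i,\sigma}\to D_\sigma/F_\sigma$. This is non-zero because the three lines are distinct, so $\bar e_i$ generates $\HH^0(N)$ over $K\otimes E$. For $s\in S$ we have $b_ia_i(s)=\nu(s)\bar e_i\log\chi_p$. By (F2) again,
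\begin{equation}\label{onto}
b_ia_i(S)=\HH^1(N)\qquad(i=1,2).
\end{equation}

In particular, $b_2$ is surjective. So every element of $\HH^1(M_1)$ is the first component of an element of $\mathrm{Ker}(b_1+b_2)$, and $a_1$ is surjective by \eqref{les}. The case of $a_2$ is symmetric. This proves (2).

For (3), let $c\in H$. By \eqref{onto}, we may subtract an element of $S$ and assume that $b_1a_1(c)=0$. By \eqref{les}, there is $c'\in H$ with $a_1(c')=a_1(c)$ and $a_2(c')=0$. Then $c=(c-c')+c'\in T_1+T_2$.

For (4), we use that $\nu$ maps $H$ onto
$$\mathfrak b:=\Fil^0\Dd(\ad V)=\bigoplus_\sigma\{A\in\End_E(D_\sigma)\mid AF_\sigma\subseteq F_\sigma\},$$
by (F3). This space has dimension $3d$. Let $\mathfrak l_i\subseteq\mathfrak b$ be the annihilator of $D_i$. Since $D_\sigma=D_{i,\sigma}\oplus F_\sigma$, the trace maps $\mathfrak l_i$ isomorphically onto $K\otimes E$. If $c\in T_i$ and $u\in D_i$, then the class $cu=\nu(c)u\log\chi_p$ vanishes in $\HH^1(\Bd^+\otimes V)$, so $\nu(c)u=0$ by (F2). Hence $\nu(T_i)\subseteq\mathfrak l_i$. Now (3) gives $\mathfrak b=\nu(T_1)+\nu(T_2)+\nu(S)$, and each of the three terms has dimension at most $d$. Therefore $\nu(T_i)=\mathfrak l_i$. As $\nu$ commutes with the trace, (4) follows.
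\end{proof}

Part (3) plays the role of Chenevier's theorem on the sum of the trianguline tangent spaces (\cite{Ch11}, and Theorem 1.4 of \cite{Na10}). The link between such statements and decompositions of a Borel algebra is developed in \cite{HMS22}.

\subsection{Construction of crystalline points}
Let $x\in\X(E)$ be a benign point, with representation $V$, such that $\alpha_1,\alpha_2\in E$. The completed local ring of $\X$ at $x$ is the universal deformation ring of $V$ (Proposition 9.5 of \cite{Ki03}). Since $\HH^2(\ad V)=0$, the space $\X$ is smooth at $x$, with tangent space $H=\HH^1(\ad V)$.

We choose an analytic chart, inducing the identity on $H$, from a ball around $0$ in $H$ to a neighborhood of $x$. The universal deformation becomes a convergent power series $z\mapsto\rho_z$ with coefficients in the Banach space of continuous maps $G_K\to\End_E(V)$. Its linear term is given by
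$$\rho_z(g)\rho_0(g)^{-1}=1+\tilde z(g)+O(\|z\|^2),$$
where $\tilde z$ is a cocycle in the class $z$. We call $c\in H$ a \emph{crystalline direction} if there are points $z_n=p^nc+O(|p|^{2n})$, for $n\gg0$, such that $\rho_{z_n}$ is regular crystalline.

\begin{thm}\label{key}
The crystalline directions span $H$.
\end{thm}
\begin{proof}
Let $\mathcal C$ be the set of crystalline characters $\eta:G_K\to1+p^2\OO$ whose Hodge--Tate weights are all negative. The basis of $S$ given in \S 2.1 shows that the $\log\eta$ for $\eta\in\mathcal C$ span $S$. For such $\eta$, the twists $\rho_0\otimes\exp(u\log\eta)$ form an analytic curve in $\X$ with tangent vector $\log\eta$, and they are regular crystalline for $u=p^n$. Hence $S$ is spanned by crystalline directions.

Twisting all the $\rho_z$ by one crystalline character changes neither $H$ nor the set of crystalline directions. So we may assume that $V$ is as in \S 3.2. Fix $i$. By Proposition \ref{tangent} (4), the space $T_i$ is spanned by those $c\in T_i$ which satisfy
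\begin{equation}\label{choice}
\nu(\tr c)=\nu(\log\eta)\quad\text{for some }\eta\in\mathcal C.
\end{equation}
By Proposition \ref{tangent} (3), it suffices to show that such a $c$ is a crystalline direction.

We first write down the equation for a period of $\rho_z$. Replacing $\rho_0$ by $\rho_z$ does not change the Banach space $M_i$, but $g$ now acts on it by $m\mapsto\rho_z(g)\rho_0(g)^{-1}g(m)$. Let
$$M_i\xrightarrow{\partial^0_z}C^1\xrightarrow{\partial^1_z}C^2\xrightarrow{\partial^2_z}C^3$$
be the complex of continuous cochains for this action. The Banach spaces $C^j$ do not depend on $z$, and the operators $\partial_z^j$ are analytic in $z$. Choose a closed complement $C'$ of $Z^1:=\mathrm{Ker}(\partial_0^1)$ in $C^1$, and let $\pi:C^1\to Z^1$ be the projection along $C'$. Since $\HH^2(M_i)=0$, the operator $\partial^1_0$ maps $C'$ bijectively onto the Banach space $\mathrm{Ker}(\partial^2_0)$, so it is bounded below on $C'$. Hence $\partial_z^1$ is injective on $C'$ for small $z$. As $\partial^1_z\partial^0_z=0$, we obtain, for small $z$ and all $m\in M_i$,
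\begin{equation}\label{kur}
\pi\partial^0_z(m)=0\ \Longrightarrow\ \partial_z^0(m)=0.
\end{equation}

We next solve this equation. Shrink the ball so that $\det\rho_z/\det\rho_0$ takes values in $1+p^2\OO$. Near the origin of $H\times M_i$, define
$$\Phi(z,m):=\Bigl(\pi\partial^0_z(e_i+m),\ \nu\bigl(\log(\det\rho_z/\det\rho_0)\bigr)\Bigr)\in Z^1\times(K\otimes E).$$
This is a convergent power series without constant term, and its linear part is
$$\Lambda(z,m)=\bigl(\tilde ze_i+\partial^0_0m,\ \nu(\tr z)\bigr).$$
The cocycle $\tilde ze_i$ represents $a_i(z)$. So $\Lambda$ is surjective by Proposition \ref{tangent} (2) and (4). Since $a_i(c)=0$, it follows from \eqref{choice} that $\Lambda(c,m)=(0,\nu(\log\eta))$ for some $m$. Lemma \ref{ift} now gives
$$(z_n,m_n)=p^n(c,m)+O(|p|^{2n})\quad\text{with}\quad\Phi(z_n,m_n)=\bigl(0,\nu(\log\eta^{p^n})\bigr).$$

Finally, we check the hypotheses of Lemma \ref{crit} for $\rho_{z_n}$, with $\Delta=D_i$ and $n\gg0$. By \eqref{kur}, $e_i+m_n$ is invariant for $\rho_{z_n}$. The map $D_{i,\sigma}\to\Cp\otimes_{K,\sigma}V$ induced by $e_i$ is non-zero, because $D_{i,\sigma}\neq\Fil^1D_\sigma$. By continuity the same holds for $e_i+m_n$, which gives (i). Since the kernel of $\nu$ on $S$ is the unramified line, $\det\rho_{z_n}$ is an unramified twist of $\eta^{p^n}\det\rho_0$. It is therefore crystalline with negative weights, and the valuation of its $\varphi^f$-eigenvalue tends to infinity with $n$. This gives (ii). Hence $\rho_{z_n}$ is regular crystalline.
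\end{proof}

\section{Zariski density of crystalline representations.}
In this last section, we prove the two theorems of the introduction. We recall that the formation of $\X$ commutes with finite extensions of $E$. For irreducible components of rigid analytic spaces we refer to \cite{Con99}.

\begin{proof}[Proof of Theorem \ref{A}]
Put $Z=\overline{\X}_{\mathrm b}$, with its reduced structure. Two lifts of $\bar\rho$ which are congruent modulo $p^n$ define homomorphisms on $R_{\bar\rho}$ which are congruent modulo $p^n$. By Proposition \ref{approx}, applied over the residue field of the point, every point of $\Xr$ is therefore a $p$-adic limit of points of $\Xb$. So $\Xb$ is not empty and $\Xr\subseteq Z$.

Let $Z'$ be an irreducible component of $Z$. The points of $Z'$ at which $Z$ is smooth form a non-empty Zariski open subset of $Z$, so one of them, say $x$, is benign. We claim that $Z$ and $\X$ have the same tangent space at $x$. To check this, we may extend $E$ and assume that $x$ is as in \S 3.3. Let $c$ be a crystalline direction, with points $z_n$, and let $\phi$ be an analytic function near $x$ which vanishes on $Z$. For $n\gg0$ we have
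$$0=\phi(z_n)=p^n\,\mathrm d\phi_x(c)+O(|p|^{2n}),$$
so $\mathrm d\phi_x(c)=0$. Theorem \ref{key} gives $\mathrm d\phi_x=0$, which proves the claim.

Both $Z$ and $\X$ are smooth at $x$, so they have the same dimension there. Thus $Z'$ has the same dimension as the irreducible component of $\X$ which contains it, and the two are equal.
\end{proof}

For Theorem \ref{B}, it remains to find a crystalline point on each component. We do this by twisting, as in \cite{Na10}. One case needs more care. Condition (b) allows $K(\zeta_p)/K$ to be the unramified quadratic extension. Then $\bar\rho\cong\bar\rho\otimes\omega$, so the vanishing of $\HH^2(\ad\bar\rho)$, which is used in \cite{Na10}, is not available. In this case we use the quadratic term of the relation in the deformation ring, a method of \cite{BJ15}.

\begin{lemma}\label{domain}
Assume one of {\rm(a)}, {\rm(b)}, {\rm(c)}, and let $\psi:G_K\to\OO^\times$ lift $\det\bar\rho$. Then the ring $R^\psi$ which classifies the deformations of $\bar\rho$ with determinant $\psi$ is a domain.
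\end{lemma}
\begin{proof}
In all three cases $p$ is odd. Let $\ad^0$ be the trace zero part of $\ad\bar\rho$. By obstruction theory (\S 1.6 of \cite{Ma89}), $R^\psi$ is a quotient of $\OO[[x_1,\dots,x_r]]$, where $r=\dim\HH^1(\ad^0)$, by at most $\dim\HH^2(\ad^0)$ relations. The dual of $\HH^2(\ad^0)$ is the space of homomorphisms $J:\bar\rho\to\bar\rho\otimes\omega$ of trace zero. If this space is zero, we are done. So suppose that there is such a $J\neq0$.

We have $\omega\neq1$, since otherwise $J$ would be a scalar of trace zero. Suppose that $\bar\rho$ is absolutely reducible. Over $\overline\F$ it is a non-split extension, with a unique stable line $\lambda_1$ and quotient $\lambda_2$. If $J$ is invertible, then $\lambda_1=\lambda_1\omega$, and if $J$ has rank one, then $\lambda_2=\lambda_1\omega$. Both are excluded. Hence we are in case (b). By Schur's lemma, $J$ is invertible and unique up to a scalar, and taking determinants gives $\omega^2=1$. Write $\bar\rho|_{I_K}=\chi_2^i\oplus\chi_2^{iq}$ over $\overline\F$. If $\omega$ were ramified, twisting by $\omega$ would exchange these two characters, contrary to (b). So $\omega$ is unramified. In particular $K\neq\Qp$, that is, $d\geqq2$.

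Now $R^\psi=\OO[[x_1,\dots,x_r]]/(\phi)$, where the reduction $\bar\phi\in\F[[x_1,\dots,x_r]]$ has no terms of degree less than $2$. Let $\phi_2$ be its quadratic part. Let $c$ be a class in $\HH^1(\ad^0)\otimes_\F\F'$, for a finite extension $\F'$ of $\F$. The deformation $(1+\varepsilon c)\bar\rho$ lifts to an $\F'[\varepsilon]/\varepsilon^3$-point of $R^\psi$ if and only if $\phi_2(c)=0$. On the other hand, such a lift has the form $\exp(\varepsilon c+\varepsilon^2c')\bar\rho$, where $c'$ is a cochain of trace zero with $\partial c'=-\frac12[c\cup c]$. By Tate duality, $A\mapsto\tr(JA)$ induces an isomorphism $\HH^2(\ad^0)\to\HH^2(\F(\omega))=\F$. Hence $\phi_2$ has the same zeros over $\overline\F$ as the quadratic form
$$\mathfrak q(c):=\tr\bigl(J[c\cup c]\bigr).$$

We have a $G_K$-stable decomposition $\ad^0=\F J\oplus J^\perp$, orthogonal for the trace form. Diagonalizing $J$ over $\overline\F$ shows that $\tr(J[A,B])$ is a perfect alternating pairing $J^\perp\times J^\perp\to\F(\omega)$. By Tate duality, $\mathfrak q$ is non-degenerate on $\HH^1(J^\perp)$, and this space has dimension at least $2d\geqq4$ by the Euler characteristic formula. A quadratic form of rank at least $3$ is absolutely irreducible, so $\phi_2$ is a non-zero multiple of $\mathfrak q$. It follows that $\bar\phi$, and hence $\phi$, is irreducible. Since $\OO[[x_1,\dots,x_r]]$ is factorial, $R^\psi$ is a domain.
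\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may extend $E$ and assume that $\bar\rho$ has a regular crystalline lift $\rho:G_K\to\GL_2(\OO)$. Put $\psi=\det\rho$, and let $\mu$ be the group of $p$-power roots of unity in $K$. Since $p$ is odd, every deformation of $\bar\rho$ is uniquely the twist of a deformation with determinant $\psi$ by a character $\theta$ lifting the trivial one. By local class field theory,
$$R_{\bar\rho}\cong R^\psi[[y_0,\dots,y_d]][\mu].$$
So $\X$ is a disjoint union of copies of the rigid analytic space attached to $R^\psi[[y_0,\dots,y_d]]$, indexed by the characters $\theta|_\mu$ of $\mu$. This ring is a complete local domain by Lemma \ref{domain}, and it has characteristic zero because $\rho$ exists. The space attached to such a ring is irreducible (Theorem 2.3.1 of \cite{Con99}). Hence these copies are the irreducible components of $\X$.

Fix $\sigma$. The characters $\theta=(\sigma\chi_{\mathrm{LT}})^{j(q-1)}$, for $j\in\mathbb Z$, are crystalline and lift the trivial character. As $q-1$ is prime to $p$, their restrictions give all the characters of $\mu$. So every component contains a regular crystalline point $\rho\otimes\theta$. The components are disjoint, and Theorem \ref{A} shows that $\overline{\X}_{\mathrm b}$ contains all of them.
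\end{proof}

\begin{rem}\label{rational}
One may require in addition that the eigenvalues $\alpha_1,\alpha_2$ at a benign point lie in its residue field. This does not change $\overline{\X}_{\mathrm b}$, so both theorems hold for this stricter definition too. Indeed, by the last paragraph of the proof of Theorem \ref{key}, every benign point is a limit of regular crystalline points whose two eigenvalues have different valuations. By Proposition \ref{approx}, these are limits of benign points with the same property. At such a point the characteristic polynomial of $\varphi^f$ has two different slopes, so it splits over the residue field.
\end{rem}

\end{document}
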